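\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of Landau damping in 2D]{A short proof of nonlinear Landau damping for the unconfined Vlasov--Poisson system in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ionescu and Nguyen on the
asymptotic stability of the Poisson equilibrium for the Vlasov--Poisson system on $\R^2$.
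The hypotheses are the same and the rates are better. In particular, the solution scatters
at the rate $t^{-1+6\ka}$ instead of $t^{-1/2-\ka}$, where $\ka=10^{-4}$.

The electric field solves a damped oscillator equation forced by velocity moments of order
two. We bound moments of slightly higher order and use the surplus to integrate by parts
once more in Duhamel's formula. The field then equals an explicit linear wave plus a
remainder that decays faster, and all but one of the terms in the moment estimates can be
bounded without using time oscillations. A single application of the Schauder--Tychonoff
theorem produces the global solution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The stability problem}
A collisionless electron plasma in the plane, with distribution $\mu(v)+f(t,x,v)$ and a
fixed neutralizing background, is governed by the system
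\begin{equation}\label{VP}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_v(\mu+f)=0,\qquad
E=\nabla\Delta^{-1}\rho,\qquad \rho=\int_{\R^2}f\,dv .
\end{equation}
Here $(x,v)\in\R^2\times\R^2$, and the background is the Poisson equilibrium
\[
\mu(v)=\frac1{2\pi}(1+|v|^2)^{-3/2},\qquad \widehat\mu(\xi)=e^{-|\xi|}.
\]
The linearized problem has modes $e^{\pm it-t|\xi|}$, so long waves are damped very weakly.
For localized neutral data the linear field oscillates in time and has size
$(1+t+|x|)^{-2}$. In two dimensions this size is critical: if the oscillation is ignored,
both the displacement of the particles and the response of the plasma diverge
logarithmically. Ionescu and Nguyen \cite{IN} proved that small solutions of \eqref{VP}
nevertheless exist globally, decay, and scatter. Our purpose is to give a simpler proof of
their theorem.

\subsection{Previous work}
On the torus, the damping predicted by Landau \cite{Landau} was proved for the nonlinear
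equation by Mouhot--Villani \cite{MV}. Shorter proofs are due to
Bedrossian--Masmoudi--Mouhot \cite{BMM16} and Grenier--Nguyen--Rodnianski \cite{GNR}.

In the whole space with a screened interaction, the first result is \cite{BMM18}.
Han-Kwan--Nguyen--Rousset \cite{HNR1} found a Lagrangian proof, in the spirit of
Bardos--Degond \cite{BD}, in which the characteristics are straightened by a change of the
velocity variable. Huang--Nguyen--Xu \cite{HNX1,HNX2} sharpened this method and carried it
to two dimensions.

Without screening, the linearized field is the sum of an oscillating part and a part with
faster decay; see \cite{BMM22,HNR2,Ng} and the recent pointwise bounds in \cite{LNX}.
Ionescu--Pausader--Wang--Widmayer \cite{IPWW} proved the nonlinear stability of the Poisson
equilibrium in $\R^3$. For neutral data, Nguyen--Wei--Zhang \cite{NWZ} shortened that proof
by using the balance laws of certain modified velocity moments.

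To our knowledge, the only earlier proof in $\R^2$ is that of \cite{IN}. It propagates
separate norms for the regular and oscillatory fields. It requires oscillatory integral
bounds for the characteristics and their derivatives, an expansion of their second velocity
derivatives, second-order bounds for an inverse velocity map, fractional difference
estimates, a separate analysis of an exterior region, and a local existence and continuation
theory adapted to the norms. None of these is needed for the construction below.

\subsection{Main result}
We write $\jb{z_1,\dots,z_m}=(1+\sum|z_j|^2)^{1/2}$. Throughout the paper $\ka=10^{-4}$ and
\begin{equation}\label{data}
[f_0]:=\sum_{j=0}^3\sup_{x,v}\jb{x,v}^{3+20\ka}\jb v^{3+\ka}|\nabla^j_{x,v}f_0(x,v)| .
\end{equation}

\begin{theorem}[Ionescu--Nguyen {\cite[Theorem 1.1]{IN}}]\label{main}
There is $\ep_0>0$ with the following property. Let $f_0\in C^3(\R^2\times\R^2;\R)$ satisfy
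$[f_0]\le\ep_0$ and $\iint f_0\,dx\,dv=0$. Then \eqref{VP} has exactly one global classical
solution with $f(0)=f_0$ such that
\[
f\in C([0,\infty);C^1_{x,v})\cap C^1([0,\infty);C^0_{x,v}),\qquad
\jb x^2(E,\nabla_xE)\in L^\infty_{\rm loc}([0,\infty);L^\infty_x).
\]
\begin{itemize}
\item \textbf{Decay.} One can write $E=E^{reg}+\cos(t)E^{\cos}+\sin(t)E^{\sin}$ where, for
$*\in\{\cos,\sin\}$ and $n\in\{0,1,2\}$,
\begin{equation}\label{INfield}
\begin{split}
|\nabla_x^nE^{reg}|+|\nabla_x^n\partial_tE^*|
&\lesssim[f_0]\jb{t,x}^{-2-\ka}\jb t^{-\frac12-\frac{2n}3},\\
|\nabla_x^{n+1}E^*|&\lesssim[f_0]\jb{t,x}^{-2-\ka}
\begin{cases}\jb t^{2\ka-\frac{2(n+1)}3},&n\le1,\\ \jb t^{-\frac{11}6},&n=2,\end{cases}\\
|E^*|&\lesssim[f_0]\jb{t,x}^{-2}\jb t^{50\ka}.
\end{split}
\end{equation}
\item \textbf{Scattering.} There is $f_\infty\in C^{0,1}_{x,v}$ such that, with $z=x-tv$,
\begin{equation}\label{INscat}
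\begin{split}
\jb v^3&|f(t,x,v)-f_\infty(z,v)|\lesssim[f_0]\jb t^{-\frac12-\ka}
\Big(\jb{z,v}^{-2-19\ka}+\jb t^{\frac12+51\ka}\jb{t,x}^{-2}\\
&+\int_0^t\frac{\jb s^{-\frac23+\ka}\,ds}{\jb{s,z+sv}^{2}}
+\jb t^{\frac12+\ka}\int_t^\infty\frac{\jb s^{-\frac12}\,ds}{\jb{s,z+sv}^{2}}\Big)
\lesssim[f_0]\jb t^{-\frac12-\ka}.
\end{split}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{sharper}
We prove the stronger bounds
\begin{equation}\label{ourfield}
\begin{split}
|\nabla_x^nE^{reg}|+|\nabla_x^n\nabla_{t,x}E^*|
&\lesssim[f_0]\jb{t,x}^{-2-\ka}\jb t^{7\ka-\min(n+1,2)},\qquad n\le2,\\
|E^*|&\lesssim[f_0]\jb{t,x}^{-2},
\end{split}
\end{equation}
and
\begin{equation}\label{ourscat}
\begin{split}
\jb v^3&|f(t,x,v)-f_\infty(z,v)|\lesssim[f_0]\Big(\jb t^{6\ka-1}\jb{z,v}^{-3}+\jb{t,x}^{-2}\\
&+\jb t^{6\ka-1}\int_0^t\frac{\jb s^{-1}\,ds}{\jb{s,z+sv}^{2}}
+\int_t^\infty\frac{\jb s^{6\ka-1}\,ds}{\jb{s,z+sv}^{2}}\Big)\lesssim[f_0]\jb t^{6\ka-1}.
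\end{split}
\end{equation}
Since $7\ka-1<-\frac23$ and $7\ka-2<-\frac{11}6$, \eqref{ourfield} implies \eqref{INfield}.
Each of the four terms in \eqref{ourscat} is at most the corresponding term in
\eqref{INscat}. In both \eqref{INscat} and \eqref{ourscat}, the last inequality follows by
dropping the space and velocity variables from the brackets.

The spaces $C^k_{x,v}$ may carry the uniform or the locally uniform topology. We prove
existence for the former and uniqueness for the latter.
\end{remark}

\subsection{Main ideas of the proof}

\subsubsection{A gain in the linear response}
The balance laws of \cite{NWZ} turn \eqref{VP} into
\[
(\partial_t+|\nabla|)^2E+E=\mathcal MH,
\]
where $\mathcal M$ is a multiplier of degree one, and $H$ consists of $E\otimes E$ and of
modified velocity moments of order at most two. The Duhamel operator
$\sin(r)\mathcal Me^{-r|\nabla|}$ has a kernel of $L^1$ norm $O(|\sin r|/r)$. This is bounded
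near $r=0$, so high frequencies need no special treatment. At $r=\infty$ it just fails to be
integrable.

The main new step removes this logarithm. We estimate moments of order $2+7\ka$, which is no
harder than order two. At time lag $r$ we split each moment at $|v|\approx r$. The fast
particles contribute a factor $r^{-7\ka}$. For the slow particles we integrate by parts in
time. This produces one more derivative on the kernel, worth $r^{-1}$, and a truncated third
moment, which costs $r^{1-7\ka}$. Both parts thus gain $r^{-7\ka}$. Related integrations by
parts in the linear response appear in \cite{BMM22,IPWW,Ng}.

\subsubsection{Characteristics and moments}
Because of this gain, $E$ and $\nabla E$ agree with an explicit linear wave up to errors that
decay faster by a small power of $t$. We therefore propagate only the size of the error and of
its first two spatial derivatives. The characteristics are estimated by absolute values. The
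moments and their derivatives are estimated together, for all $(t,x)$, by commuting with the
Galilean vector field $(1+t)\nabla_x+\nabla_v$; see \cite{Smu} for the vector field method in
kinetic theory. One term requires an integration by parts in time, and it involves the phase
of the explicit wave only.

\subsubsection{Construction of the solution}
The estimates apply to a prescribed field, and the Duhamel operator is compact for locally
uniform convergence. Hence the Schauder--Tychonoff theorem gives a solution on $[0,\infty)$
directly.

\subsubsection{Ingredients taken from earlier work}
The splitting into regular and oscillatory fields goes back to \cite{IPWW}. The modified
moments and the extraction of an explicit linear wave come from \cite{NWZ}. The velocity
change of variables comes from \cite{HNR1}, and we use it as in \cite{HNX2,NWZ} to avoid
losing a derivative. From \cite{IN} we take the weight $\jb{t,x}^{-2-\ka}$, the gain
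$\jb v^{-1}$ along rays and its exchange for spatial decay, and the use of the time
oscillation along characteristics when $|v|\lesssim\jb t$. The verification that a fixed point
solves \eqref{VP}, the weighted $L^2$ proof of uniqueness, and the proof of scattering are
adapted from the corresponding arguments in \cite{IN}. All of these ingredients are proved
below in the form in which we use them.

\subsection{Organization}
Section~\ref{sec2} defines the fixed-point map and states two propositions about it.
Section~\ref{sec3} contains the linear estimates. The characteristics and the moments are
treated in Sections~\ref{sec4} and~\ref{sec5}. The two propositions are proved in
Sections~\ref{sec6} and~\ref{sec7}, and the theorem in Section~\ref{sec8}.

\section{Dynamics of the density and fixed-point setup}\label{sec2}

Fix a neutral datum $f_0$ and put $\ep=[f_0]$. Let $\eta$ be a parameter with
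$\ep\le\eta\le\eta_0$, where $\eta_0\le1$ is a small absolute constant, and put
$\delta=\ep+\eta^2$. Implicit constants do not depend on $f_0$, $\eta$, or the field. They
depend on a time horizon $T$ only when we write $\lesssim_T$. Our weights are
\begin{equation}\label{weights}
p_r(x):=\frac{r^\ka}{(r+|x|)^{2+\ka}}\quad(r>0),\qquad
w(t,x):=p_{1+t}(x)\approx\jb t^\ka\jb{t,x}^{-2-\ka}\le\jb{t,x}^{-2}.
\end{equation}
Let $P_r=e^{-r|\nabla|}$, so that $P_rg(x)=\int g(x-rv)\mu(v)\,dv$. The letter $M_d$ stands
for a matrix-valued Fourier multiplier whose symbol is smooth on $\R^2\setminus\{0\}$ and
homogeneous of degree $d$. It may change from one occurrence to the next, within a fixed
finite family. Thus $\nabla M_d=M_{d+1}$, $\partial_rM_dP_r=M_{d+1}P_r$, and
$M_dg=M_{d-1}\nabla g$.

\subsection{Characteristic flow}
Let $\mathcal C$ be the space of real curl-free vector fields $E(t,x)$ such that $E$,
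$\nabla_xE$, $\nabla^2_xE$ are continuous on $[0,\infty)\times\R^2$. It is a Fr\'echet space
under locally uniform convergence of these three functions. We start from a
\emph{prescribed} field $E\in\mathcal C$ with
\begin{equation}\label{Eb}
|E|\lesssim\eta\jb{t,x}^{-2},\qquad|\nabla E|\lesssim\eta\jb t^{-1}w,\qquad
|\nabla^2E|\lesssim\eta\jb t^{5\ka-2}w .
\end{equation}
For $0\le s\le t$ let $(X_s,V_s)=(X_{s,t},V_{s,t})(x,v)$ solve $\dot X_s=V_s$,
$\dot V_s=E(s,X_s)$ with $(X_t,V_t)=(x,v)$. Then $X_s=x-(t-s)v+Y_s$ and $V_s=v+W_s$, where
\begin{equation}\label{YW}
Y_s=\int_s^t(\tau-s)E(\tau,X_\tau)\,d\tau,\qquad
W_s=\partial_sY_s=-\int_s^tE(\tau,X_\tau)\,d\tau .
\end{equation}
In particular $|W_s|\le\frac12$ if $\eta_0$ is small. For a function $h$ on
$[0,\infty)\times\R^2\times\R^2$ we abbreviate
\[
h^\flat:=h(s,x-(t-s)v,v),\qquad h^\sharp:=h(s,X_s,V_s).
\]
Put $S(t,x,v):=E(t,x)\cdot\nabla\mu(v)$. The $C^1$ solution of the first equation in
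\eqref{VP}, with field $E$ and datum $f_0$, is
\begin{equation}\label{fdef}
f=f_0(X_0,V_0)+\mu(V_0)-\mu(v)=f_0(X_0,V_0)-\int_0^tS^\sharp\,ds .
\end{equation}

\subsection{Moment quantities}
As in \cite{NWZ}, we remove from $f$ the part that is linear in $E$:
\begin{equation}\label{Fdef}
F:=f+\int_0^tS^\flat\,ds=f_0(X_0,V_0)+\int_0^t(S^\flat-S^\sharp)\,ds .
\end{equation}
It satisfies $(\partial_t+v\cdot\nabla_x)F=-E\cdot\nabla_vf$. For $t\le T$, the function $Y_s$
and the first and second $(x,v)$-derivatives of the flow are bounded. Therefore
\begin{equation}\label{crude}
\sum_{j\le2}|\nabla_{x,v}^j(f,F)|\lesssim_T\jb{x-tv,v}^{-3}\jb v^{-3}
+\jb v^{-4}\int_0^t\jb{x-rv}^{-2}\,dr\lesssim_T\jb v^{-5}.
\end{equation}
This bound justifies the differentiations under the integral sign and the integrations by
parts in $v$ used below. For a weight $b=b(v)$ we define
\[
R[b]:=\int bF\,dv,\qquad Q[b]:=E\cdot\int f\,\nabla b\,dv,\qquad
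|b|_*:=\sum_{j=0}^3\sup_v\jb v^{-2-7\ka}|\nabla^jb(v)| .
\]
If $|b|+|\nabla b|\le C_b\jb v$, the equation for $F$ gives the balance law
\begin{equation}\label{balance}
\partial_tR[b]=-\dv R[vb]+Q[b].
\end{equation}

\subsection{The equation for the density}
Let $\rho=\int f\,dv$, $\rho_0=\int f_0\,dv$, and $j_0=\int vf_0\,dv$. We integrate
\eqref{Fdef} in $v$, and integrate by parts in the term containing $\nabla\mu$, to get
\begin{equation}\label{volterra}
\rho(t)+\int_0^t(t-s)P_{t-s}\dv E(s)\,ds=R[1](t).
\end{equation}
Now apply $L:=\partial_t+|\nabla|$ twice, and use \eqref{balance} with $b=1$ and $b=v_j$.
The result is
\begin{equation}\label{rhoeq}
L^2\rho+\dv E=\mathcal N-\dv(\rho E),\qquad \rho(0)=\rho_0,\qquad
L\rho(0)=|\nabla|\rho_0-\dv j_0,
\end{equation}
where
\[
\mathcal N:=|\nabla|^2R[1]-2|\nabla|\dv R[v]+\dv^2R[v\otimes v].
\]
By \eqref{Eb}, \eqref{volterra}, and Proposition~\ref{moments} (whose proof does not use this
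subsection), the moments, $\dv E$, and $\rho$ are continuous and $O(\jb x^{-2-\ka})$ locally
uniformly in time. Equations involving $L$ are understood as ordinary differential equations
for the Fourier transforms.

\subsection{The field map and its decomposition}
For a curl-free field, $(\dv E)E=\dv(E\otimes E-\frac12|E|^2I)$. Hence
\[
\nabla\Delta^{-1}\big\{\mathcal N-\dv((\dv E)E)\big\}=\mathcal MH,\qquad
H:=\big(R[1],R[v],R[v\otimes v],E\otimes E\big),
\]
for a fixed multiplier $\mathcal M$ of type $M_1$. We define
\begin{equation}\label{Tdef}
\begin{split}
\mathcal TE(t)&:=\Im(e^{it}P_ta)+\int_0^t\sin(t-s)\,\mathcal MP_{t-s}H(s)\,ds,\\
a&:=\nabla\Delta^{-1}(i\rho_0+|\nabla|\rho_0-\dv j_0).
\end{split}
\end{equation}
This field is real and curl-free. By Duhamel's formula, $\varrho:=\dv\mathcal TE$ solves
\begin{equation}\label{varrhoeq}
L^2\varrho+\varrho=\mathcal N-\dv((\dv E)E),\qquad\varrho(0)=\rho_0,\qquad
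L\varrho(0)=|\nabla|\rho_0-\dv j_0 .
\end{equation}
The splitting $1=(1-P_1)+P_1$ gives
\begin{equation}\label{decomp}
\mathcal TE=E^{reg}+\Im(e^{it}A),\qquad E^{reg}:=(1-P_1)\mathcal TE,\qquad
A:=A_{lin}+A_{non},
\end{equation}
with the complex amplitudes
\begin{equation}\label{Adef}
A_{lin}(t):=P_{1+t}a,\qquad A_{non}(t):=\int_0^te^{-is}\mathcal MP_{1+t-s}H(s)\,ds .
\end{equation}
The explicit wave mentioned in the introduction is $E_{lin}:=\Im(e^{it}A_{lin})$.

\subsection{The main propositions}
Define
\begin{gather*}
\|G\|_{\mathcal X}:=\sup_{t,x}\frac{\jb t^\ka|G|+\jb t^{1+\ka}|\nabla G|
+\jb t^{2-5\ka}|\nabla^2G|}{w(t,x)},\\
\mathcal K_\eta:=\{E\in\mathcal C:\ \|E-E_{lin}\|_{\mathcal X}\le\eta\}.
\end{gather*}
By Lemma~\ref{linear} below, $E_{lin}\in\mathcal K_\eta$ and every $E\in\mathcal K_\eta$
satisfies \eqref{Eb}. We also set
\[
m_0(t):=\jb t^{6\ka-1},\qquad m_1(t):=\jb t^{6\ka-2},\qquad m_2(t):=\jb t^{5\ka-2},
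\]
and note that
\begin{equation}\label{mX}
|\nabla^nG|\le m_nw\ \text{ for }n=0,1,2\quad\Longrightarrow\quad\|G\|_{\mathcal X}\le3 .
\end{equation}

\begin{proposition}[Field estimates]\label{propA}
There is an absolute constant $C_0\ge1$ such that, for every $E\in\mathcal K_\eta$,
\begin{equation}\label{A1}
\|\mathcal TE-E_{lin}\|_{\mathcal X}\le\|E^{reg}\|_{\mathcal X}+\|A_{non}\|_{\mathcal X}
\le C_0(\ep+\eta^2).
\end{equation}
Moreover, for $n=0,1,2$,
\begin{equation}\label{A2}
|\nabla^nE^{reg}|+|\nabla^n\nabla_{t,x}A|\lesssim\delta\,m_nw,\qquad
|A|+\jb t|\nabla A|\lesssim\delta\jb{t,x}^{-2}.
\end{equation}
\end{proposition}

\begin{proposition}[Compactness and consistency]\label{propB}
The map $\mathcal T:\mathcal K_\eta\to\mathcal C$ is continuous and has relatively compact
range. If $\mathcal TE=E$, then $E=\nabla\Delta^{-1}\rho$, so that $(f,E)$ solves \eqref{VP}.
\end{proposition}

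\section{Preliminary estimates}\label{sec3}

\subsection{Weights and kernels}
All spatial convolutions and velocity averages in this paper are handled by the following
lemma.

\begin{lemma}\label{conv}
For $r,\lambda>0$,
\begin{equation}\label{conv1}
p_\lambda*p_r\lesssim p_{\lambda+r},\qquad
\big((\lambda+|\cdot|)^{-2}*p_r\big)(x)\lesssim(1+r/\lambda)^\ka(\lambda+r+|x|)^{-2}.
\end{equation}
Consequently, for $0\le s\le t$,
\begin{align}
\int w(s,x-(t-s)v)\jb v^{-2-\ka}\,dv&\lesssim w(t,x),\label{av1}\\
\int\jb{s,x-(t-s)v}^{-2}\jb v^{-2-\ka}\,dv&\lesssim\jb t^\ka\jb s^{-\ka}\jb{t,x}^{-2}.\label{av2}
\end{align}
\end{lemma}

\begin{proof}
The integral of $p_r$ is finite and independent of $r$. For the first bound we may assume
$r\le\lambda$. If $|x|\le\lambda$, use $p_\lambda\le\lambda^{-2}$. If $|x|\ge\lambda$, one of
$|y|$, $|x-y|$ is at least $|x|/2$, so
$p_\lambda*p_r(x)\lesssim p_\lambda(x/2)+p_r(x/2)\lesssim\lambda^\ka|x|^{-2-\ka}$.
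By H\"older's inequality, the second convolution in \eqref{conv1} is
$\lesssim(\lambda^{-\ka}p_\lambda*p_r)^{2/(2+\ka)}$, so the second bound follows from the
first. Finally $\int g(x-rv)p_1(v)\,dv=g*p_r(x)$, and we take $\lambda=1+s$, $r=t-s$.
\end{proof}

\begin{lemma}\label{kernel}
For $d\ge0$ and $r>0$, the kernel of $M_dP_r$ is $O((r+|x|)^{-2-d})$. Suppose that
$g\in C^N$ and $|\nabla^jg|\le\lambda^{-j}p_\lambda$ for $0\le j\le N$, and put
$\ell=\lambda+r$. Then, for integers $d\ge1$,
\begin{equation}\label{ker}
|M_dP_rg|\lesssim p_\ell\times
\begin{cases}\ell^{-d}\log(1+\ell/r),&d\le N,\\ \ell^{-N}r^{N-d},&d>N.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By scaling, it suffices to prove the kernel bound for $r=1$. Integration by parts in $\xi$
shows that the dyadic piece $|\xi|\approx k$ has a kernel of size
$O(k^{2+d}(1+k)^{-d-3}(1+k|x|)^{-d-3})$. The sum over $k\in2^{\mathbb Z}$ is
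$O(\jb x^{-2-d})$.

For $d\ge1$ the kernel is thus $O(r^{-d}p_r)$. Writing $M_dg=M_{d-j}\nabla^jg$ and using
\eqref{conv1}, we get
\begin{equation}\label{ker0}
|M_dP_rg|\lesssim r^{j-d}\lambda^{-j}p_{\lambda+r},\qquad0\le j\le\min(N,d-1).
\end{equation}
If $r\ge\lambda$, take $j=0$. If $r<\lambda$ and $d>N$, take $j=N$. If $r<\lambda$ and
$d\le N$, write $M_dP_r=M_dP_\lambda+\int_r^\lambda M_{d+1}P_\sigma\,d\sigma$, and apply
\eqref{ker0} with $j=0$ to the first term and with $j=d$ to the integrand.
\end{proof}

\subsection{The linear field}

\begin{lemma}\label{linear}
For $n=0,1,2$,
\begin{equation}\label{lin}
|A_{lin}|\lesssim\ep\jb{t,x}^{-2},\qquad
|\nabla_{t,x}^{n+1}A_{lin}|+|\nabla^n(1-P_1)P_ta|\lesssim\ep\jb t^{-n-1}w .
\end{equation}
The functions $\nabla^nP_ta$ are continuous on $[0,\infty)\times\R^2$.
\end{lemma}

\begin{proof}
By \eqref{data}, $|\nabla^j(\rho_0,j_0)|\lesssim\ep\jb x^{-3-\ka}$ for $j\le3$. Fix
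$\phi\in C_c^\infty(\{|x|<1\})$ with integral one, and set
\[
q(x):=\int_0^1\!\!\int y\,\big[\phi(y)\rho_0(x-\theta y)-\rho_0(y)\phi(x-\theta y)\big]\,dy\,d\theta .
\]
Since $\int\rho_0=0$, we have $\dv q=(\rho_0-\phi*\rho_0)+\phi*\rho_0=\rho_0$. We claim that
$|\nabla^jq|\lesssim\ep p_1$ for $j\le3$. This is clear for the first term of $q$. In the
second term the $y$-integral is bounded by
$C\ep\int_{|x-\theta y|\le1}\jb y^{-2-\ka}dy$. This is always $O(\ep)$, and for $|x|\ge2$ it
is $O(\ep\,\theta^{-2}(\theta/|x|)^{2+\ka})$, which proves the claim.

Thus $a=M_0g_0$, where $g_0=(q,\rho_0,j_0)$ satisfies $|\nabla^jg_0|\lesssim\ep p_1$ for
$j\le3$. The bound on $A_{lin}=M_0P_{1+t}g_0$ follows from the kernel bound and the second
inequality in \eqref{conv1}. The other assertions follow from
\[
\nabla_{t,x}^{n+1}A_{lin}=M_{n+1}P_{1+t}g_0,\qquad
\nabla^n(1-P_1)P_ta=\int_t^{t+1}M_{n+1}P_rg_0\,dr,
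\]
and from \eqref{ker} with $\lambda=1$, $N=3$, because the logarithm is integrable at $r=0$.
\end{proof}

\subsection{Integrals along trajectories}

\begin{lemma}\label{ray}
Let $0\le s\le t$, and let $X:[s,t]\to\R^2$ be a $C^1$ curve with $|\dot X-v|\le\frac12$. Put
\begin{equation}\label{omega}
\omega_s:=\jb v^{\ka-1}\jb s^\ka\jb{s,X_s}^{-\ka}\le1 .
\end{equation}
Then, with constants depending on $\beta$,
\begin{align}
\int_s^t\jb\tau^\beta\jb{\tau,X_\tau}^{-2}\,d\tau
&\lesssim\jb v^{-1}\big(\jb s^{\beta-1}+\jb t^{\beta-1}\big)&&\text{if }\beta\ne1,\label{ray1}\\
\int_s^t\jb\tau^\beta\jb{\tau,X_\tau}^{-2}\,d\tau
&\lesssim\jb s^{\beta-1}\omega_s&&\text{if }\beta<1-\ka.\label{ray2}
\end{align}
\end{lemma}

\begin{proof}
Let $I_\lambda=\{\tau\in[s,t]:\lambda\le1+\tau\le2\lambda\}$. For $\theta\in\{0,\ka\}$ we have
\[
\int_{I_\lambda}\jb{\tau,X_\tau}^{\theta-2}\,d\tau\lesssim\jb v^{-1}\lambda^{\theta-1}.
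\]
This is obvious if $|v|\le1$. If $|v|\ge1$, change variables to $y=X_\tau\cdot v/|v|$, which
satisfies $\dot y\ge|v|/2$, and integrate $(\lambda+|y|)^{\theta-2}$ over $\R$. Summing over
$\lambda=2^j(1+s)\le1+t$, $j\ge0$, with $\theta=0$ gives \eqref{ray1}.

For $\tau\ge s$ we have $|X_s|\le|X_\tau|+(|v|+1)\tau$, and so
$\jb{s,X_s}\lesssim\jb v\jb{\tau,X_\tau}$. Hence
$\jb{\tau,X_\tau}^{-2}\lesssim\jb v^\ka\jb{s,X_s}^{-\ka}\jb{\tau,X_\tau}^{\ka-2}$, and summing
with $\theta=\ka$ gives \eqref{ray2}.
\end{proof}

\section{Estimates for the characteristics}\label{sec4}

In Sections~\ref{sec4}--\ref{sec6} we fix $E\in\mathcal K_\eta$. By \eqref{Eb},
$\tau|\nabla E(\tau,\cdot)|\lesssim\jb\tau^{-2}$. We will use Gronwall's inequality in the
following form: if $y$ is continuous and $h\ge0$ is nonincreasing on $[0,t]$, then
\begin{equation}\label{gron}
|y_s|\lesssim h_s+\int_s^t\jb\tau^{-2}|y_\tau|\,d\tau\ \text{ on }[0,t]
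\quad\Longrightarrow\quad|y_s|\lesssim h_s\ \text{ on }[0,t].
\end{equation}

On functions of $(t,x,v)$ define $\Gamma:=(1+t)\nabla_x+\nabla_v$. With $s$ as a parameter,
\begin{equation}\label{GX}
\Gamma X_s=(1+s)I+\Gamma Y_s,\qquad\Gamma V_s=I+\Gamma W_s .
\end{equation}
For $s<t$ let
\[
u=u_{s,t}(x,v):=\frac{x-X_s}{t-s}=v-\frac{Y_s}{t-s}
\]
be the mean velocity on $[s,t]$, so that $X_s=x-(t-s)u$. Let $\omega_s$ be as in
\eqref{omega}, and put
\begin{equation}\label{nu}
\nu_s:=\jb t^{4\ka}\jb s^{\ka-1}+\jb t^{5\ka}\jb s^{-1-\ka},\qquad\text{so that}\qquad
\nu_s\lesssim\frac{\jb t^{5\ka}}{\jb s},\quad\int_0^t\nu_s\,ds\lesssim\jb t^{5\ka}.
\end{equation}

\begin{lemma}\label{chars}
For $0\le s<t$ and all $x,v$,
\begin{gather}
|W_s|+|u-v|+|\nabla_vu-I|\lesssim\eta\jb s^{-1}\omega_s,\label{c0}\\
|\Gamma Y_s|+\jb s|\Gamma W_s|\lesssim\eta\jb t^{2\ka}\jb s^{-2\ka}\omega_s,\label{c1}\\
|\Gamma^2Y_s|\lesssim\eta\jb t^{5\ka}\jb v^{-1},\qquad
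|\Gamma^2W_s|\lesssim\eta\,\nu_s\,\omega_s.\label{c2}
\end{gather}
The map $v\mapsto u$ is a diffeomorphism of $\R^2$, and
\begin{equation}\label{av3}
\int w(s,X_s)\jb v^{-2-\ka}\,dv\lesssim w(t,x).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $E$ and its derivatives are evaluated at $(\tau,X_\tau)$.

\emph{The mean velocity.} Differentiating \eqref{YW} gives
$\nabla_vX_s=-(t-s)I+\int_s^t(\tau-s)\nabla E\,\nabla_vX_\tau\,d\tau$, so
$|\nabla_vX_s|\lesssim t-s$ by \eqref{gron}. The left side of \eqref{c0} is therefore
\[
\lesssim\int_s^t(|E|+\tau|\nabla E|)\,d\tau\lesssim\eta\int_s^t\jb{\tau,X_\tau}^{-2}\,d\tau,
\]
and \eqref{c0} follows from \eqref{ray2}. For small $\eta_0$ we get
$|u-v|+|\nabla_vu-I|\le\frac12$. Thus $v\mapsto u$ is a diffeomorphism with Jacobian comparable
to one, and \eqref{av3} follows from \eqref{av1}.

\emph{First derivatives.} We have
$\Gamma Y_s=\int_s^t(\tau-s)\nabla E\,\Gamma X_\tau\,d\tau$. By \eqref{GX} and \eqref{gron},
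$|\Gamma Y_s|\lesssim\int_s^t\jb\tau^{-1}d\tau\lesssim\jb t^{2\ka}\jb s^{-2\ka}$, and hence
\begin{equation}\label{GXb}
|\Gamma X_s|\lesssim\jb t^{2\ka}\jb s^{1-2\ka}.
\end{equation}
It follows that
\[
|\Gamma Y_s|+\jb s|\Gamma W_s|\lesssim\int_s^t\jb\tau|\nabla E||\Gamma X_\tau|\,d\tau
\lesssim\eta\jb t^{2\ka}\int_s^t\jb\tau^{1-2\ka}\jb{\tau,X_\tau}^{-2}\,d\tau,
\]
and \eqref{ray2} gives \eqref{c1}.

\emph{Second derivatives.} We have
\[
\Gamma^2Y_s=\int_s^t(\tau-s)\big[\nabla^2E(\Gamma X_\tau,\Gamma X_\tau)
+\nabla E\,\Gamma^2Y_\tau\big]\,d\tau .
\]
By \eqref{Eb} and \eqref{GXb}, the first term in brackets is
$O(\eta\jb t^{4\ka}\jb\tau^\ka\jb{\tau,X_\tau}^{-2})$. The bound on $\Gamma^2Y_s$ follows from
\eqref{ray1} with $\beta=1+\ka$ and from \eqref{gron}. Inserting it in the brackets, we obtain
\[
|\Gamma^2W_s|\lesssim\eta\int_s^t\big(\jb t^{4\ka}\jb\tau^\ka+\jb t^{5\ka}\jb\tau^{-1}\big)
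\jb{\tau,X_\tau}^{-2}\,d\tau\lesssim\eta\,\nu_s\,\omega_s,
\]
again by \eqref{ray2}.
\end{proof}

\section{Estimates for the moments}\label{sec5}

For a function $g$ of $x$ we set
\[
\|g\|_t:=\sum_{n=0}^2\sup_x\frac{(1+t)^n|\nabla^ng(x)|}{w(t,x)} .
\]

\begin{proposition}\label{moments}
For every $b\in C^3$ with $|b|_*<\infty$ and every $t\ge0$,
\[
\|R[b](t)\|_t\lesssim\delta\jb t^{5\ka}|b|_* .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: reduction and the initial data.}
Velocity derivatives integrate to zero, so $(1+t)^n\nabla_x^nR[b]=\int\Gamma^n(bF)\,dv$. By the
Leibniz rule it suffices to prove, for $n\le2$, that
\begin{equation}\label{goal}
\Big|\int b\,\Gamma^nF\,dv\Big|\lesssim\delta\jb t^{5\ka}w(t,x)
\qquad\text{whenever }|b|+|\nabla b|\le\jb v^{2+7\ka}.
\end{equation}
We use the second expression for $F$ in \eqref{Fdef}. By \eqref{data}, \eqref{c1}, and
\eqref{c2},
\[
\big|b\,\Gamma^n[f_0(X_0,V_0)]\big|\lesssim\ep\jb t^{5\ka}\jb{X_0,v}^{-3-20\ka}\jb v^{6\ka-1}
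\lesssim\ep\jb t^{5\ka}w(0,X_0)\jb v^{-2-\ka}.
\]
By \eqref{av3}, this term satisfies \eqref{goal}.

To treat the remaining terms, put
\[
B_s:=\eta^2\nu_s\jb v^{\ka-5}w(s,X_s)\approx\eta^2\nu_s\,\omega_s\jb v^{-4}\jb{s,X_s}^{-2}.
\]
By \eqref{av3} and \eqref{nu},
\begin{equation}\label{Bint}
\int_0^t\!\!\int\jb v^{2+7\ka}B_s\,dv\,ds\lesssim\eta^2\jb t^{5\ka}w(t,x),
\end{equation}
and we shall bound everything by this integral. On functions of $(s,x,v)$ let
$D:=((1+s)\nabla_x,\nabla_v)$; on such functions $\Gamma$ means $(1+s)\nabla_x+\nabla_v$. Let
$Z:=(Y_s/(1+s),W_s)$. By \eqref{GX} and the chain rule,
$\Gamma^n(S^\flat)=(\Gamma^nS)^\flat$ and
\begin{equation}\label{chain}
\begin{split}
\Gamma(S^\sharp)&=(\Gamma S)^\sharp+(DS)^\sharp\,\Gamma Z,\\
\Gamma^2(S^\sharp)&=(\Gamma^2S)^\sharp
+O\big(|(D^2S)^\sharp|(|\Gamma Z|+|\Gamma Z|^2)\big)
+(\nabla_vS)^\sharp\,\Gamma^2W_s+(\nabla_xS)^\sharp\,\Gamma^2Y_s .
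\end{split}
\end{equation}
Moreover, by \eqref{Eb},
\begin{equation}\label{Sb}
|D^jS|+|\nabla_vD^jS|\lesssim\eta\jb s^{5\ka}\jb v^{-4}\jb{s,x}^{-2},\qquad j\le2 .
\end{equation}

\textbf{Step 2: the leading terms.}
Fix $s<t$. In the integral of $b\,(\Gamma^nS)^\flat$ we rename the integration variable $u$ and
substitute $u=u_{s,t}(x,v)$. Since $x-(t-s)u=X_s$,
\[
\int b\big[(\Gamma^nS)^\flat-(\Gamma^nS)^\sharp\big]dv
=\int\big[b(u)(\Gamma^nS)(s,X_s,u)\det\nabla_vu-b(v)(\Gamma^nS)(s,X_s,V_s)\big]dv .
\]
The two terms now have the same spatial argument. By the mean value theorem in the velocity,
\eqref{c0}, and \eqref{Sb}, the integrand on the right is
\[
\lesssim\jb v^{2+7\ka}\eta^2\jb s^{5\ka-1}\omega_s\jb v^{-4}\jb{s,X_s}^{-2}
\lesssim\jb v^{2+7\ka}B_s .
\]

\textbf{Step 3: the terms bounded by absolute values.}
By \eqref{c1}, $\jb s^{5\ka}(|\Gamma Z|+|\Gamma Z|^2)\lesssim\eta\,\nu_s\omega_s$. Together with
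\eqref{Sb}, this shows that all terms in \eqref{chain} containing $\Gamma Z$ are $O(B_s)$. The
term containing $\Gamma^2W_s$ is also $O(B_s)$, by \eqref{c2} and
$|\nabla_vS|\lesssim\eta\jb v^{-4}\jb{s,x}^{-2}$.

In the last term of \eqref{chain} we write $E=(E-E_{lin})+E_{lin}$. By the definition of
$\mathcal K_\eta$ and by \eqref{c2}, the contribution of $E-E_{lin}$ is
\[
\lesssim\eta\jb s^{-1-\ka}w(s,X_s)\jb v^{-4}\cdot\eta\jb t^{5\ka}\jb v^{-1}\le B_s .
\]

\textbf{Step 4: the oscillatory term.}
After integration in $s$, the contribution of $E_{lin}$ is $\Im\int_0^te^{is}g(s)\,ds$, where
\[
g(s):=\nabla\mu(V_s)\cdot(\Gamma^2Y_s\cdot\nabla)A_{lin}(s,X_s),\qquad g(t)=0 .
\]
Put $N_s:=\eta^2\jb t^{5\ka}\jb s^{-1}\jb v^{-5}w(s,X_s)$. Then
\[
|g(s)|\lesssim N_s,\qquad|g'(s)|\lesssim\jb v\jb s^{-1}N_s .
\]
Indeed, the first bound follows from \eqref{lin} and \eqref{c2}. For the second we also use
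$|\dot V_s|\lesssim\jb s^{-2}$, $|\dot X_s|\lesssim\jb v$, and
$|\partial_s\Gamma^2Y_s|=|\Gamma^2W_s|\lesssim\eta\jb t^{5\ka}\jb s^{-1}$.

Let $\vartheta(s)=s/(s+\jb v)$. Since $\vartheta g$ vanishes at $s=0$ and at $s=t$,
\[
\int_0^te^{is}g\,ds=\int_0^te^{is}\big[(1-\vartheta)g+i(\vartheta g)'\big]\,ds .
\]
Each of $1-\vartheta$, $\vartheta'$, and $\vartheta\jb v\jb s^{-1}$ is at most
$\jb v/(s+\jb v)\le\jb v^\ka\jb s^{-\ka}$. So the last integrand is
$\lesssim\jb v^\ka\jb s^{-\ka}N_s\le B_s$. In view of \eqref{Bint}, this proves \eqref{goal}.
\end{proof}

For the quadratic terms a rough bound is enough.

\begin{lemma}\label{quad}
If $|\nabla^jb|\lesssim\jb v$ for $1\le j\le4$, then
\[
\|(E\otimes E)(t)\|_t+\|Q[b](t)\|_t\lesssim\eta^2\jb t^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $c$ be a component of $\nabla b$, and let
$J:=\int cf\,dv=R[c]-\int_0^t\!\int(cS)^\flat\,dv\,ds$. For $n\le2$ we have
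$(1+t)^n\nabla_x^n\int(cS)^\flat dv=\int(\Gamma^n(cS))^\flat dv$. Hence
Proposition~\ref{moments}, \eqref{Sb}, and \eqref{av2} give
\[
\jb t^n|\nabla^nJ|\lesssim\eta\jb t^{1+5\ka}\jb{t,x}^{-2}.
\]
By \eqref{Eb}, $E$ satisfies the same bound without the factor $\jb t$. Since
$\jb{t,x}^{-4}\lesssim\jb t^{-2}w$, the Leibniz rule bounds both norms by
$C\eta^2\jb t^{10\ka-1}$.
\end{proof}

\section{Proof of Proposition \ref{propA}}\label{sec6}

Proposition~\ref{moments} and Lemma~\ref{quad} show that
\begin{equation}\label{Hb}
\|H(s)\|_s\lesssim\delta\jb t^{5\ka},\qquad0\le s\le t .
\end{equation}
We apply Lemma~\ref{kernel} with $N=2$ and $\lambda=1+s$. If $r>0$ and $t-s\le r\le t-s+1$,
then $1+t\le\ell\le2+t$, and so
\begin{equation}\label{K}
|M_dP_rg(x)|\lesssim\|g\|_s\,w(t,x)\times
\begin{cases}\jb t^{-d}\log\big(1+\frac{2+t}r\big),&d=1,2,\\[2pt]
\jb t^{-2}r^{2-d},&d=3,4.\end{cases}
\end{equation}
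In particular, for $n\le2$,
\begin{equation}\label{Kend}
|\nabla^nM_1P_{1+t-s}g|\lesssim\delta\,m_n(t)\,w(t,\cdot)
\qquad\text{if }\|g\|_s\lesssim\delta\jb t^{5\ka}.
\end{equation}

\subsection{The regular component}
The part of $E^{reg}$ that contains $a$ is covered by \eqref{lin}. Since
$1-P_1=\int_0^1|\nabla|P_\sigma\,d\sigma$, the $n$-th derivative of the other part is
\[
\int_0^t\!\!\int_0^1\sin(\tau)\,M_{n+2}P_{\tau+\sigma}H(t-\tau)\,d\sigma\,d\tau .
\]
By \eqref{Hb} and \eqref{K}, for $n=0,1,2$ this is at most $C\delta\jb t^{5\ka-2}w$ times,
respectively,
\[
\int_0^t\log\Big(1+\frac{2+t}\tau\Big)d\tau\lesssim\jb t,\qquad
\int_0^t\frac{|\sin\tau|}\tau\,d\tau\lesssim\jb t^\ka,\qquad
\int_0^t\frac{|\sin\tau|}{\tau(1+\tau)}\,d\tau\lesssim1 .
\]
Hence $|\nabla^nE^{reg}|\lesssim\delta m_nw$, and $\|E^{reg}\|_{\mathcal X}\lesssim\delta$ by
\eqref{mX}.

\subsection{Derivatives of the amplitude}
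From now on $r:=1+t-s$. By \eqref{Adef}, each component of $\nabla^n\nabla_{t,x}A_{non}$ has
the form $\int_0^te^{-is}M_{n+2}P_rH(s)\,ds$, plus the term
$e^{-it}\nabla^n\mathcal MP_1H(t)$ in the case of the time derivative. The latter is bounded by
\eqref{Kend}. For $n=0,1,2$, the integral is at most $C\delta\jb t^{5\ka-2}w$ times,
respectively,
\[
\int_0^t\log\Big(1+\frac{2+t}r\Big)ds\lesssim\jb t,\qquad
\int_0^t\frac{ds}r\lesssim\jb t^\ka,\qquad\int_0^t\frac{ds}{r^2}\lesssim1 .
\]
With \eqref{lin}, this completes the proof of the first inequality in \eqref{A2}.

\subsection{The gain for the amplitude}
It remains to prove that $\|A_{non}\|_{\mathcal X}\lesssim\delta$. Indeed, this gives
\eqref{A1} and, with \eqref{lin}, the second inequality in \eqref{A2}.

We first claim that if $g_1,g_2$ are functions of $x$, depending on $s$ and $t$, with
\begin{equation}\label{good}
\|g_1\|_s+\|g_2\|_s\lesssim\delta\jb t^{5\ka}\big(r^{-7\ka}+\jb s^{-7\ka}\big),
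\end{equation}
then
\begin{equation}\label{goodint}
\Big\|\int_0^te^{-is}\big(M_1P_rg_1+rM_2P_rg_2\big)\,ds\Big\|_{\mathcal X}\lesssim\delta .
\end{equation}
To see this we use \eqref{K} and $1\le r\le1+t$. For $n=0,1$, the $n$-th derivative of the
integral is
\[
\lesssim\delta\jb t^{5\ka-n-1}\log(2+t)\,w\int_0^t\big(r^{-7\ka}+\jb s^{-7\ka}\big)\,ds
\lesssim\delta\jb t^{-n-\ka}w .
\]
The second derivative is
\[
\lesssim\delta\jb t^{5\ka-2}w\int_0^tr^{-1}\big(r^{-7\ka}+\jb s^{-7\ka}\big)\,ds
\lesssim\delta\jb t^{5\ka-2}w,
\]
because $r^{-1}\jb s^{-7\ka}\le r^{-1-7\ka}+\jb s^{-1-7\ka}$. This proves the claim.

By Lemma~\ref{quad}, the contribution of $E\otimes E$ to $A_{non}$ has the form
\eqref{goodint}. The other contributions are
\[
\mathcal I=\int_0^te^{-is}M_1P_rR[b](s)\,ds,
\]
where $b$ is a monomial of degree at most two. Fix $\chi\in C_c^\infty(\R^2)$ equal to one on
the unit ball, and let $b_r(v):=\chi(v/r)b(v)$. Since $r\ge1$, we have
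$|\nabla^jb_r|\lesssim\jb v^{2-j}$ for $j\le4$, and
\begin{equation}\label{br}
|b_r|_*\lesssim1,\qquad|b-b_r|_*+|\partial_rb_r|_*+r^{-1}|vb_r|_*\lesssim r^{-7\ka}.
\end{equation}
By \eqref{br} and Proposition~\ref{moments}, $g_1=R[b-b_r](s)$ satisfies \eqref{good}. The rest
of $\mathcal I$ is
\[
\int_0^te^{-is}\psi(s)\,ds=\big[ie^{-is}\psi(s)\big]_{s=0}^{s=t}-i\int_0^te^{-is}\psi'(s)\,ds,
\qquad\psi(s):=M_1P_rR[b_r](s).
\]
The boundary terms are $O(\delta)$ in $\mathcal X$, by \eqref{Kend} and \eqref{mX}. Since
$dr/ds=-1$, the balance law \eqref{balance} gives
\[
\psi'(s)=M_1P_r\big(Q[b_r]-R[\partial_rb_r]\big)+M_1P_r\big(|\nabla|R[b_r]-\dv R[vb_r]\big).
\]
This equals $M_1P_rg_1+rM_2P_rg_2$ with
\[
g_1=Q[b_r]-R[\partial_rb_r],\qquad g_2=r^{-1}\big(R[b_r],R[vb_r]\big),
\]
evaluated at time $s$. These functions satisfy \eqref{good}, by \eqref{br},
Proposition~\ref{moments}, and Lemma~\ref{quad}. Hence
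$\|\mathcal I\|_{\mathcal X}\lesssim\delta$, and Proposition~\ref{propA} is proved.\qed

\section{Proof of Proposition \ref{propB}}\label{sec7}

\textbf{Step 1: compactness.}
The first term in \eqref{Tdef} does not depend on $E$, and belongs to $\mathcal C$ by
Lemma~\ref{linear}. Fix $T>0$. Let $k(r,\cdot)$ be the kernel of $\sin(r)\mathcal MP_r$ for
$0<r\le T$, and let $k=0$ otherwise. By Lemma~\ref{kernel},
$\|k(r,\cdot)\|_{L^1}\lesssim|\sin r|/r$, so $k\in L^1(\R^3)$. For $t\le T$ and $n\le2$, the
$n$-th derivative of the integral in \eqref{Tdef} is the space-time convolution of $k$ with
$\mathbf 1_{[0,T]}\nabla^nH$. By \eqref{Hb}, the latter function is bounded uniformly for
$E\in\mathcal K_\eta$. Since translations are continuous in $L^1$, these convolutions are
uniformly bounded and equicontinuous. By the Arzel\`a--Ascoli theorem,
$\mathcal T(\mathcal K_\eta)$ is a relatively compact subset of $\mathcal C$.

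\medskip
\textbf{Step 2: continuity.}
Let $E_j\to E$ in $\mathcal K_\eta$. The characteristics converge, and so $F_j\to F$ pointwise.
By \eqref{crude} and dominated convergence, $H_j\to H$ pointwise, with a uniform bound on
$[0,T]\times\R^2$. Hence $\mathcal TE_j\to\mathcal TE$ pointwise. By Step 1 the convergence
holds in $\mathcal C$.

\medskip
\textbf{Step 3: consistency.}
Suppose that $\mathcal TE=E$, so that $\varrho=\dv E$, and let $g:=\rho-\dv E$. Subtracting
\eqref{varrhoeq} from \eqref{rhoeq} gives $L^2g=-\dv(gE)$ and $g(0)=Lg(0)=0$. Therefore
\[
g(t)=-\int_0^t(t-s)\dv P_{t-s}(gE)(s)\,ds .
\]
By Lemma~\ref{kernel}, the kernel of $r\nabla P_r$ is bounded in $L^1$ uniformly in $r>0$. Thus
$\|g(t)\|_{L^\infty}\lesssim\int_0^t\|g(s)\|_{L^\infty}ds$. Since $g$ is bounded on bounded time
intervals, $g=0$. As $E(t)$ is curl-free and square integrable, $E=\nabla\Delta^{-1}\rho$.\qed

\section{Proof of Theorem \ref{main}}\label{sec8}

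\textbf{Step 1: existence and decay.}
We use the Schauder--Tychonoff theorem in the following form: \emph{a continuous map from a
nonempty closed convex subset of a Fr\'echet space into itself has a fixed point if its range
is relatively compact.} (Apply \cite[Theorem 5.28]{Rudin} to the closed convex hull of the
range, which is compact.)

Take $\eta=2C_0\ep$, and choose $\ep_0$ so that $2C_0\ep_0\le\min(\eta_0,(2C_0)^{-1})$. Then
$C_0(\ep+\eta^2)\le\eta$. By Proposition~\ref{propA}, $\mathcal T$ maps the nonempty closed
convex set $\mathcal K_\eta\subset\mathcal C$ into itself. By Proposition~\ref{propB} it has a
fixed point $E$, and $(f,E)$ solves \eqref{VP}. By \eqref{decomp},
\[
E=E^{reg}+\cos(t)\Im A+\sin(t)\Re A .
\]
Now \eqref{A2} and \eqref{weights} give \eqref{ourfield}, with $E^{\cos}=\Im A$ and
$E^{\sin}=\Re A$.

The field lies in the required class by \eqref{Eb}. By \eqref{crude} and the equation, the
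continuous functions $f$ and $\nabla_{t,x,v}f$ tend to zero as $|(x,v)|\to\infty$, uniformly for
$t\le T$. They are therefore bounded and uniformly continuous on $[0,T]\times\R^4$, which gives
the required regularity of $f$.

\medskip
\textbf{Step 2: uniqueness.}
Let $(f',E')$ be another solution in the stated class with the same datum, and let $t\le T$. The
differences $h=f'-f$ and $e=E'-E$ satisfy
\begin{equation}\label{diff}
(\partial_t+v\cdot\nabla_x+E'\cdot\nabla_v)h=-e\cdot\nabla_v(\mu+f),\qquad h(0)=0 .
\end{equation}
Here $e\in L^\infty_t(L^2_x\cap L^\infty_x)$, and $|\nabla_v(\mu+f)|\lesssim_T\jb v^{-4}$ by
\eqref{crude}. The field $E'$ is bounded and Lipschitz in $x$, so its flow preserves Lebesgue
measure and changes velocities by a bounded amount. Integrating \eqref{diff} along this flow, we
obtain $|h|\lesssim_T\jb v^{-4}$ and, for $J:=\int vh\,dv$,
\[
\|J(t)\|_{L^2}\lesssim\|\jb v^{5/2}h(t)\|_{L^2_{x,v}}\lesssim_T\int_0^t\|e(s)\|_{L^2}\,ds .
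\]
Integrating \eqref{diff} in $v$ and in time gives $\dv e(t)=-\dv\int_0^tJ\,ds$ in the sense of
distributions. Since $e(t)$ is curl-free, $\|e(t)\|_{L^2}\le\int_0^t\|J(s)\|_{L^2}ds$. By
Gronwall's inequality $e=0$, and then $h=0$.

\medskip
\textbf{Step 3: limits of the characteristics.}
From now on we set $x=z+tv$, and regard $X_{s,t}=z+sv+Y_{s,t}$ and $V_{s,t}=v+W_{s,t}$ as
functions of $(z,v)$. Along a characteristic, for $n=0,1$,
\[
\nabla^nE=-\frac d{d\tau}\Re\big(e^{i\tau}\nabla^nA\big)+\nabla^nE^{reg}
+\Re\big(e^{i\tau}(\partial_\tau+V_\tau\cdot\nabla)\nabla^nA\big).
\]
Hence \eqref{A2} and \eqref{ray1} give
\begin{equation}\label{osc}
\Big|\int_s^t\nabla^nE(\tau,X_\tau)\,d\tau\Big|
\lesssim\ep\sum_{\tau\in\{s,t\}}\frac{\jb\tau^{-n}}{\jb{\tau,X_\tau}^2}
+\ep\jb v\int_s^t\frac{\jb\tau^{6\ka-1-n}}{\jb{\tau,X_\tau}^2}\,d\tau
\lesssim\ep\jb s^{6\ka-2-n}.
\end{equation}
Taking $n=0$ and using $Y_{s,t}=-\int_s^tW_{\tau,t}\,d\tau$, we get
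\begin{equation}\label{YWb}
|Y_{s,t}|+\jb s|W_{s,t}|\lesssim\ep\jb s^{6\ka-1}.
\end{equation}
In particular $\jb{s,X_{s,t}}\approx\jb{s,z+sv}$. Taking $n=1$ and using Fubini's theorem, we get
for $j=0,1$
\[
\Big|\int_s^t(\tau-s)\tau^j\nabla E(\tau,X_\tau)\,d\tau\Big|
\lesssim\int_s^t\jb\sigma\Big|\int_\sigma^t\nabla E(\tau,X_\tau)\,d\tau\Big|\,d\sigma\lesssim\ep .
\]
These two integrals are the source terms obtained by differentiating the equation \eqref{YW} for
$Y$ in $z$ and in $v$. By \eqref{gron}, followed by the equation for $W$,
\begin{equation}\label{lip}
|\nabla_{z,v}Y_{s,t}|\lesssim\ep,\qquad
|\nabla_{z,v}W_{0,t}|\lesssim\int_0^t\jb\tau\|\nabla E(\tau)\|_{L^\infty}d\tau\lesssim\ep .
\end{equation}

For $t'\ge t$ and $s\in[0,t]$, let $y_s:=Y_{s,t'}(z,v)-Y_{s,t}(z,v)$. Then $y_t=Y_{t,t'}$,
$\dot y_t=W_{t,t'}$, and
\[
|\ddot y_s|=|E(s,X_{s,t'})-E(s,X_{s,t})|\lesssim\jb s^{-1}\jb{s,z+sv}^{-2}|y_s| .
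\]
Taylor's formula at $s=t$, \eqref{gron}, and \eqref{YWb} give
$|y_s|\lesssim|y_t|+t|\dot y_t|\lesssim\ep\jb t^{6\ka-1}$. Integrating the bound on $\ddot y_s$
over $[0,t]$, we conclude that
\begin{equation}\label{cauchy}
\begin{split}
|Y_{0,t'}-Y_{0,t}|&\lesssim\ep\jb t^{6\ka-1},\\
|W_{0,t'}-W_{0,t}|&\lesssim|W_{t,t'}|+\ep\jb t^{6\ka-1}\int_0^t\frac{\jb s^{-1}\,ds}{\jb{s,z+sv}^2}
\lesssim\ep\jb t^{6\ka-1}.
\end{split}
\end{equation}
Thus $(Y_{0,t},W_{0,t})$ converges uniformly as $t\to\infty$. By \eqref{YWb} and \eqref{lip},
the limit $(Y_\infty,W_\infty)$ is bounded and Lipschitz.

\medskip
\textbf{Step 4: scattering.}
Define the bounded Lipschitz function
\[
f_\infty(z,v):=f_0(z+Y_\infty,v+W_\infty)+\mu(v+W_\infty)-\mu(v).
\]
We compare it with the first expression in \eqref{fdef}. The mean value theorem, \eqref{data},
and \eqref{cauchy} give
\[
\jb v^3|f(t,x,v)-f_\infty(z,v)|\lesssim\ep\jb t^{6\ka-1}\jb{z,v}^{-3}
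+\jb v^{-1}|W_\infty-W_{0,t}| .
\]
To bound the last term, let $t'\to\infty$ in the second line of \eqref{cauchy}. The first
inequality in \eqref{osc}, applied on $[t,t']$ with $n=0$, shows that
\[
\limsup_{t'\to\infty}\,\jb v^{-1}|W_{t,t'}|\lesssim\ep\jb{t,x}^{-2}
+\ep\int_t^\infty\frac{\jb s^{6\ka-1}\,ds}{\jb{s,z+sv}^2}.
\]
This proves \eqref{ourscat}. By Remark~\ref{sharper}, Theorem~\ref{main} follows.\qed

\end{document}
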